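\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}

\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title{Planar unavoidable graphs: large degrees and pendant edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $H$ is {\it planar unavoidable} if some planar graph contains a monochromatic copy of $H$ however its edges are colored red and blue.
We determine all connected planar unavoidable graphs whose non-leaf vertices have degree more than $170$: they are the trees whose non-leaf vertices induce a spider with legs of length at most~$2$.
We also show that a tree is planar unavoidable if any two of its vertices of degree at least~$3$ are at distance at most~$2$, and that a $4$-cycle with pendant edges at three of its vertices is planar unavoidable.
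The last result gives a negative answer to a question of Axenovich, Schade, Thomassen and Ueckerdt on iterated triangulations.
Finally, a smallest planar avoidable tree has between $10$ and $40$ vertices.
\end{abstract}

\section{Introduction}

For graphs $G$ and $H$, the notation $G\rightarrow H$ means that every red/blue coloring of the edges of $G$ has a monochromatic copy of $H$.
By Ramsey's theorem every $H$ has such a host $G$.
Axenovich, Schade, Thomassen and Ueckerdt~\cite{ASTU} asked what happens when the host has to be planar.
They call $H$ {\it planar unavoidable} if $G\rightarrow H$ for some planar graph $G$, and {\it planar avoidable} otherwise. We often omit the word planar.

They observed that unavoidable graphs are bipartite, by the Four Color Theorem, and outerplanar, by a theorem of Gon\c{c}alves~\cite{Go}.
Their main theorem states that paths, generalized brooms, trees of radius at most~$2$, and the cycle $C_4$ are unavoidable.
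They also showed that a smallest avoidable tree has between $8$ and $106$ vertices.
All their unavoidable graphs are forced by the {\it iterated triangulations} $\Tr(n)$, where $\Tr(0)$ is a triangle and $\Tr(n+1)$ arises from $\Tr(n)$ by placing a vertex of degree~$3$ in every inner face.
They asked whether every unavoidable graph $H$ satisfies $\Tr(n)\rightarrow H$ for some $n$, and whether any even cycle other than $C_4$ is unavoidable.

Ma, Tang and Yu~\cite{MTY} determined the graphs of radius~$2$ that are forced by iterated triangulations.
They also proved that no $\Tr(n)$ forces a cycle of length at least~$5$, or the graph $H^+$ obtained from $C_4$ by attaching one pendant edge to each of two adjacent vertices.
Hence at least one of the two questions has a negative answer, but their result does not say which.
A different notion, in which every large maximal planar graph must be a host, was recently studied by Baldacchino, Caro and Mifsud~\cite{BCM}.\\

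We begin with sufficient conditions.
A vertex is an {\it inner vertex} if its degree is at least~$2$, and a {\it branch vertex} if its degree is at least~$3$.
A {\it short spider} is a tree with a vertex, its center, whose deletion leaves only components with at most two vertices.
Let $H_k$ be obtained from a cycle $v_1v_2v_3v_4$ by attaching $k$ pendant edges to each of $v_1$ and $v_3$, and one pendant edge to $v_2$.

\begin{theorem}\label{good}
The following graphs are planar unavoidable:
\begin{enumerate}[label={\rm(\alph*)}]
\item every tree whose inner vertices induce a short spider,
\item every tree in which any two branch vertices are at distance at most~$2$,
\item the graph $H_k$, for every $k\geq 1$.
\end{enumerate}
\end{theorem}

Part (b) alone covers all trees in the main theorem of~\cite{ASTU}.
Without its pendant edge at $v_2$, the graph $H_k$ is the bistar shown to be unavoidable in~\cite{MTY}.
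With that edge it contains $H^+$, and this settles the question on iterated triangulations.

\begin{corollary}
The graph $H^+$ is planar unavoidable, although $\Tr(n)\not\rightarrow H^+$ for all $n$.
\end{corollary}

Our second theorem gives necessary conditions that match parts (a) and (c).

\begin{theorem}\label{necessary}
Let $H$ be planar unavoidable.
\begin{enumerate}[label={\rm(\alph*)}]
\item Every component of the subgraph of $H$ induced by the vertices of degree more than $170$ is a short spider.
\item Every $4$-cycle of $H$ has a vertex of degree~$2$ in $H$.
\end{enumerate}
\end{theorem}

Thus $C_4$ stays unavoidable if a pendant edge is attached to each of three vertices, but not to each of four.
Parts (a) of the two theorems combine to a characterization.

\begin{corollary}\label{characterization}
Let $H$ be a connected graph on at least three vertices whose inner vertices all have degree more than $170$.
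Then $H$ is planar unavoidable if and only if its inner vertices induce a short spider.
\end{corollary}

For example, every caterpillar with at most five inner vertices is unavoidable, while some caterpillar with six inner vertices is avoidable.
The last theorem shows that the distance in Theorem~\ref{good}(b) is best possible, and narrows the range for a smallest avoidable tree.

\begin{theorem}\label{small}
Every tree on at most $9$ vertices is planar unavoidable.
There is a planar avoidable tree on $40$ vertices in which any two branch vertices are at distance at most~$3$.
\end{theorem}

Section~\ref{definitions} introduces the host graph used for all positive results.
Theorems~\ref{good}, \ref{necessary}, and~\ref{small} are proved in Sections~\ref{sec:good}, \ref{sec:necessary}, and~\ref{sec:small}.
Section~\ref{conclusions} lists what remains open, including the question on even cycles.

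\section{Definitions}\label{definitions}

The length of a path is its number of edges, and a {\it linear forest} is a disjoint union of paths.
{\it Almost all} means all but finitely many.
Whatever is defined or proved for red is also used with the colors exchanged.\\

\noindent
{\bf Universal graph $U$:}\\
To {\it glue} a graph $W$ on an edge $xy$ of another graph, take a new copy of $W$ and identify the ends of a specified edge of $W$ with $x$ and $y$.
Gluing a planar graph on an edge of a planar graph preserves planarity.
Let $U_0=K_2$.
Obtain $U_{i+1}$ from $U_i$ by gluing on every edge of $U_i$ every planar graph with at most $i$ vertices, in every possible way.
Let $U=\bigcup_i U_i$.

Each $U_i$ is finite and planar.
If $U\rightarrow H$ for a finite graph $H$, then $U_i\rightarrow H$ for some $i$ by K\H{o}nig's infinity lemma, so $H$ is unavoidable.
For every edge $xy$ of $U$ and every planar graph $W$ with a specified edge, infinitely many copies of $W$ are glued on $xy$, and any two of them share only $x$ and $y$.
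In particular, $U$ contains every finite planar graph.\\

\noindent
{\bf Pages:}\\
The new vertex of a triangle glued on an edge $e$ is a {\it page} of $e$.
Let $U(e)$ be the smallest subgraph of $U$ that contains $e$ and, with each of its edges, all triangles glued on that edge.
If $s$ is a page of $xy$, then $U(xs)\cup U(ys)\subseteq U(xy)$.
For distinct pages $s$ of $xy$, the graphs $U(xs)$ share only the vertex $x$.\\

\noindent
{\bf Heavy, pure, and mixed vertices:}\\
Fix a red/blue coloring of the edges of $U$.
A vertex is {\it red-heavy} if it has infinitely many red edges, and {\it red-pure} if almost all its edges are red.
It is {\it mixed} if it is both red-heavy and blue-heavy.
As all degrees in $U$ are infinite, every vertex is exactly one of red-pure, blue-pure, and mixed.
If $x$ is red-pure, then in almost all copies of a graph glued on $xy$, all new edges at $x$ are red.

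\section{Proof of Theorem~\ref{good}}\label{sec:good}

The three parts are Lemmas~\ref{spider}, \ref{branch}, and~\ref{pendant}.

\begin{lemma}\label{spider}
If the inner vertices of a tree $H$ induce a short spider, then $U\rightarrow H$.
\end{lemma}
\begin{proof}
Suppose that $U$ is colored with no monochromatic $H$.
A {\it red leg} at $x$ is a red path $x,s,t$ in which $s$ and $t$ are red-heavy.
If there were infinitely many red legs at $x$, disjoint apart from $x$, we could embed the spider in their union with center $x$ and then add the leaves of $H$ greedily.
So a maximal family of such legs is finite.
Hence there is a finite set $Z(x)$, not containing $x$, that meets every red leg and every blue leg at $x$.
This has the following consequence.
\begin{enumerate}[label=$(*)$]
\item If $xs$ is red and $s\notin Z(x)$, then $s$ has only finitely many red edges to red-heavy vertices. If moreover $s$ is red-pure, then $s$ has only finitely many red-heavy neighbors.
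\end{enumerate}

If all vertices were mixed, then $(*)$ would fail, in one of the colors, for any neighbor $s\notin Z(x)$ of any vertex $x$.
So we may assume that some vertex $x_0$ is red-pure.
There is then a red-pure vertex $x$ with only finitely many red-pure neighbors.
Indeed, if $x_0$ is not such a vertex, let $x\notin Z(x_0)$ be a red-pure vertex with $x_0x$ red, and apply $(*)$.

We claim that $x$ has a blue-pure neighbor.
Otherwise the set $N$ of mixed vertices outside $Z(x)$ that are joined to $x$ in red contains almost all neighbors of $x$.
Every edge inside $N$ is blue, since a red one would give a red leg at $x$ that misses $Z(x)$.
Take $y\in N$ and a copy of $K_4$ glued on $xy$ whose new vertices $s,t$ lie in $N\setminus Z(y)$.
Then $y,s,t$ is a blue leg at $y$ that misses $Z(y)$, a contradiction.

Let $y_0$ be a blue-pure neighbor of $x$.
There is a blue-pure neighbor $y$ of $x$ such that only finitely many common neighbors of $x$ and $y$ are blue-pure.
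Indeed, if $y_0$ is not such a vertex, let $y\notin Z(y_0)$ be a blue-pure common neighbor of $x$ and $y_0$ with $y_0y$ blue, and apply $(*)$.

Now almost all common neighbors of $x$ and $y$ are mixed, lie outside $Z(x)\cup Z(y)$, and are joined to $x$ in red and to $y$ in blue.
Take a copy of $K_4$ glued on $xy$ whose new vertices $s,t$ have these properties.
If $st$ is red, then $x,s,t$ is a red leg missing $Z(x)$.
If $st$ is blue, then $y,s,t$ is a blue leg missing $Z(y)$.
Both are impossible.
\end{proof}

The next proof follows a sequence of edges whose ends are not connected in blue.
This idea comes from the proof in~\cite{ASTU} that paths are forced by outerplanar graphs.

\begin{lemma}\label{branch}
If any two branch vertices of a tree $H$ are at distance at most~$2$, then $U\rightarrow H$.
\end{lemma}
\begin{proof}
Let $\ell=|V(H)|$, and suppose that $U$ is colored with no monochromatic $H$.
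For a vertex $v$, let $r(v)$ be the largest $m\in\{0,\dots,\ell\}$ such that infinitely many red paths of length $m$ start at $v$ and are otherwise disjoint, with $r(v)=0$ if $v$ is not red-heavy.
Call $v$ {\it red-long} if $r(v)=\ell$.
Some vertex of $H$ is equal or adjacent to every branch vertex.
So if a vertex of $U$ had infinitely many red edges to red-long vertices, we could embed $H$ greedily in red.
Thus there is no such vertex, in either color.

Call an edge $e$ {\it red-linked} if $U(e)$ contains a red path between the ends of $e$.
Every red edge is red-linked.
A page $s$ of $xy$ is {\it typical} if the following conditions and their blue versions hold for both $v\in\{x,y\}$:
\begin{enumerate}[label=(T\arabic*)]
\item if $vs$ is red, then $s$ is not red-long,
\item if $vs$ is red-linked, then $r(v)\geq\min\{\ell,r(s)+1\}$.
\end{enumerate}

Almost all pages of $xy$ are typical.
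For (T1) this was shown above.
If infinitely many pages violate (T2) for the same $v$, then infinitely many of them have the same value $r(s)=m$.
Their red paths to $v$ in the graphs $U(vs)$ are disjoint apart from $v$.
Choosing such pages one at a time and extending each path by a red path of length $m$ from $s$, we obtain infinitely many red paths of length at least $m+1$ that start at $v$ and are otherwise disjoint.
So (T2) holds for these pages after all.

Write $v\succ s$ if $s$ is a typical page of some edge at $v$.

\begin{claim*}
There is no infinite sequence $w_0\succ w_1\succ w_2\succ\cdots$ in which all edges $w_iw_{i+1}$ are blue-linked.
\end{claim*}

In such a sequence every $w_i$ is blue-long, by $\ell$ applications of (T2).
By (T1), all edges $w_iw_{i+1}$ are then red.
Applying (T2) again shows that every $w_i$ is red-long, which contradicts (T1).
This proves the Claim.

By the Claim, there are $u\succ w_0$ such that $uw_0$ is not blue-linked.
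Choose them with $r(u)$ minimum.
The edge $uw_0$ is red, so $r(w_0)<\ell$ by (T1), and $r(w_0)<r(u)$ by (T2).
Let $w_1$ be a typical page of $uw_0$.
Then $w_0\succ w_1$, and $w_0w_1$ is blue-linked by the minimality of $r(u)$.
Since $U(uw_1)\cup U(w_0w_1)\subseteq U(uw_0)$, the edge $uw_1$ is not blue-linked.
As $u\succ w_1$, we can repeat the argument with $w_1$ in place of $w_0$.
This produces a sequence excluded by the Claim.
\end{proof}

\begin{lemma}\label{pendant}
For every $k\geq1$ we have $U\rightarrow H_k$.
\end{lemma}
\begin{proof}
Suppose that $U$ is colored with no monochromatic $H_k$.
We use two observations.
\begin{enumerate}[label=(\Alph*)]
\item If two opposite vertices of a red $4$-cycle are red-heavy, then the other two have no red edge to a vertex outside the cycle. In particular, no red $4$-cycle has three red-heavy vertices.
\item If $p$ and $q$ are adjacent and red-pure, and $sp$ and $sq$ are red edges, then $s$ has no other red edge.
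\end{enumerate}
If (A) fails, we can complete a red $H_k$ greedily.
For (B), suppose that $sz$ is a third red edge.
Some page $t\notin\{s,z\}$ of $pq$ is joined to both $p$ and $q$ in red, and the cycle $psqt$ contradicts (A).

\begin{claim*}
There are two adjacent vertices that are both red-pure or both blue-pure.
\end{claim*}

Suppose not.
As $C_4$ is unavoidable~\cite{ASTU}, there is a monochromatic $4$-cycle in $U$, so by (A) not all vertices are mixed.
Say that $q$ is blue-pure.
Then all neighbors of $q$ are red-heavy.

Assume first that they are all mixed.
Let $O$ be the outerplanar graph formed by a $4$-cycle $C$, one chord of $C$, and, for each edge of $C$, a new vertex adjacent to both ends of that edge.
Adding to $O$ a vertex adjacent to all of $O$ gives a planar graph.
Among the copies of this graph glued on a blue edge at $q$, we find a copy of $O$ whose vertices are all joined to $q$ in blue.
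By (A), this copy has no red $4$-cycle.
It also has no two adjacent blue edges, as they would form a blue $4$-cycle with $q$.
So some edge $vw$ of $C$ is blue.
It lies in two triangles $vwz$ and $vwz'$ of $O$, and then $vzwz'$ is a red $4$-cycle, a contradiction.

Hence $q$ has a red-pure neighbor $s$.
Consider the planar graph formed by a $K_4$ on $q,s,t,t'$, a vertex $c$ adjacent to $s,t,t'$, and a vertex $d$ adjacent to $q,t,t'$.
Take a copy glued on $qs$ in which all new edges at $s$ are red and all new edges at $q$ are blue.
The vertices $t$ and $t'$ are adjacent to both $q$ and $s$, so they are mixed.
By symmetry we may assume that $tt'$ is red.
If $ct$ were red, then $sctt'$ would be a red $4$-cycle with three red-heavy vertices.
So $ct$ is blue, and likewise $ct'$ is blue.
But now $qtct'$ is a blue $4$-cycle with three blue-heavy vertices.
This proves the Claim.\\

We may therefore assume that some edge has two red-pure ends.
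Take a copy of $K_4$ glued on it whose new vertices $p,q$ are joined to both ends in red.
By (B), $p$ and $q$ have no further red edges.
So they are blue-pure and $pq$ is blue.

Let $W$ consist of a $5$-cycle $p,x,y,y',x'$, two vertices $a$ and $q$ adjacent to all five vertices of this cycle, and a vertex $c$ adjacent to $q,y,y'$.
This is a pentagonal bipyramid with a vertex placed in one face, so it is planar.
It has a symmetry exchanging $x,y$ with $x',y'$.
Take a copy of $W$ glued on $pq$ in which all edges at $p$ and $q$ are blue.
By (B), $x$ and $x'$ have no blue edges other than those to $p$ and $q$.
So they are red-pure, and $xa$, $xy$, $x'a$, $x'y'$ are red.
We reach a contradiction in four steps.

\begin{description}
\item[Step 1: $ay$ and $ay'$ are red.]
If $ay$ is blue, then $payq$ is a blue $4$-cycle, so $a$ and $y$ are red-pure by (A).
The vertex $x$ is red-heavy and is joined to both of them in red, contrary to (B).
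The edge $ay'$ is symmetric.

\item[Step 2: $y$ and $y'$ are blue-heavy.]
Suppose that $y$ is red-pure.
Then $a$ is joined in red to the adjacent red-pure vertices $x$ and $y$, and it has the further red edge $ax'$, contrary to (B).
The vertex $y'$ is symmetric.

\item[Step 3: $yy'$ is blue, and $y$ and $y'$ are red-heavy.]
The blue-heavy vertex $q$ is joined to $y$ and $y'$ in blue, so by (B) they are not both blue-pure.
By symmetry, let $y'$ be red-heavy.
If $yy'$ were red, then the red cycle $xay'y$ and the red edge $ax'$ would contradict (A).
So $yy'$ is blue.
Now the blue-heavy vertex $y'$ is joined to $q$ and $y$ in blue, so by (B) the vertex $y$ is not blue-pure.

\item[Step 4: the vertex $c$.]
If $cy$ were blue, then $qcyy'$ would be a blue $4$-cycle with three blue-heavy vertices.
So $cy$ is red, and likewise $cy'$ is red.
Thus $aycy'$ is a red $4$-cycle whose opposite vertices $y,y'$ are red-heavy.
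The red edge $ax$ contradicts (A).\qedhere
\end{description}
\end{proof}

\section{Proof of Theorem~\ref{necessary}}\label{sec:necessary}

It is known that a planar graph splits into a $2$-degenerate graph and a graph of bounded degree, see for example~\cite{CCKPSZ}.
For part (a) we need such a splitting with control over where the edges of the second graph lie.

We use the theorem of van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich and Siebertz~\cite{HOQRS} that the strong $r$-coloring number of a planar graph is at most $5r+1$.
For $r=3$ it says the following.
{\it The vertices of any planar graph have a linear order $<$ such that, for every vertex $y$, at most $15$ vertices $z<y$ are joined to $y$ by a path of length at most~$3$ whose internal vertices all come after $y$.}

\begin{lemma}\label{parents}
The vertices of any planar graph can be ordered, and each vertex can be given at most two of its earlier neighbors as {\it parents}, so that the following holds.
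Here an edge is called {\it extra} if it does not join a vertex to one of its parents.
\begin{enumerate}[label={\rm(\roman*)}]
\item For each vertex, the number of its parents plus the number of extra edges at it is at most $170$.
\item If two vertices have two parents each and are joined by an extra edge, then they have the same parents.
\item For any $x$ and $y$, the vertices with parents $x$ and $y$ induce a linear forest.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the order described above.
Let $f(v)$ and $g(v)$ be the first and the second among the earlier neighbors of $v$, whenever they exist.
Suppose that $g(v)$ exists.
Call $v$ {\it leading} if it is the earliest vertex with the given pair $(f(v),g(v))$.
Call $v$ {\it disturbed} if there is a path $v,w,z$ with $z<g(v)<w$ and $z\neq f(v)$.
We make $f(v)$ a parent of $v$, and we make $g(v)$ a parent of $v$ unless $v$ is leading or disturbed.

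To prove (i), fix a vertex $y$, and let $S$ be the set of at most $15$ vertices $z<y$ that are joined to $y$ by a path as in the theorem.
We use the following count.
If every vertex of a set $A$ in a planar graph has at least three neighbors in a set of at most $16$ vertices disjoint from $A$, then $|A|\leq 28$.
Indeed, the edge bound for bipartite planar graphs gives $3|A|\leq 2(|A|+16)-4$.

The vertex $y$ has at most $15$ earlier neighbors.
If $vy$ is an extra edge with $v>y$, then $f(v)<y$, and $v$ is of one of three kinds.
\begin{itemize}
\item The vertex $v$ has at least two neighbors before $y$. These lie in $S$, so $v$ has three neighbors in $S\cup\{y\}$. There are at most $28$ such vertices $v$.

\item We have $g(v)=y$ and $v$ is leading. Then $v$ is determined by $f(v)\in S$, so there are at most $15$ such vertices.

\item We have $g(v)=y$ and $v$ is disturbed. For each such $v$ fix a path $v,w,z$ as in the definition. Then $f(v)$ and $z$ are distinct vertices of $S$.
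A uniformly random partition $S=S_1\cup S_2$ has $f(v)\in S_1$ and $z\in S_2$ with probability $1/4$.
So we can fix a partition for which this holds on a set $A$ containing at least a quarter of the vertices of this kind.
A vertex of $A$ has only one neighbor before $y$, which lies in $S_1$.
The middle vertices $w$ of the paths belonging to $A$ have neighbors in $S_2$, so none of them lies in $A$.
Contract each of them into one of its neighbors in $S_2$.
In the resulting planar graph, each vertex of $A$ is adjacent to $y$, to a vertex of $S_1$, and to a vertex of $S_2$.
Thus $|A|\leq28$, and there are at most $112$ vertices of this kind.
\end{itemize}
The total is at most $15+28+15+112=170$.

For (ii), let $v$ and $w$ have two parents each, let $vw$ be extra, and assume that $g(w)\leq g(v)$.
As $w$ is a neighbor of $v$ other than $f(v)$ and $g(v)$, we have $w>g(v)$.
Since $v$ is not disturbed, no neighbor of $w$ other than $f(v)$ comes before $g(v)$.
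The vertex $f(w)$ comes before $g(v)$, so $f(w)=f(v)$.
Then $g(w)$ cannot come before $g(v)$, so $g(w)=g(v)$.

For (iii), let $X$ be the set of vertices with parents $x<y$.
A vertex of $X$ with three neighbors in $X$ would give a $K_{3,3}$ together with $x$ and $y$.
Suppose that $X$ contains a cycle.
The leading vertex for the pair $(x,y)$ is adjacent to $x$ and $y$ and is not in $X$.
Contracting it into $x$, and contracting the cycle to a triangle, gives a $K_5$.
Both are impossible in a planar graph.
\end{proof}

\begin{proof}[Proof of part {\rm(a)}]
Let $G$ be any planar graph, and apply Lemma~\ref{parents}.
Going through the vertices in order, put $v$ into
\begin{itemize}
\item $R$ if no parent of $v$ is in $R$,
\item $B$ if some parent of $v$ is in $R$ and none is in $B$,
\item $M$ if one parent of $v$ is in $R$ and the other is in $B$.
\end{itemize}
No vertex has a parent in its own class.
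So all edges inside $M$ are extra, and by (ii) and (iii) they form a linear forest.
Color them alternately red and blue along each path.
Color every other extra edge blue if it has an end in $R$, and red otherwise.
Finally, let $u$ be a parent of $v$.
Color $uv$ red if $u\in R$ and blue if $u\in B$.
If $u\in M$, color $uv$ blue when $v\in R$ and red when $v\in B$.

By (i), every vertex of $B$ has at most $170$ red edges.
The red edges inside $R\cup M$ are of two kinds only: the edges from the vertices of $M$ to their parents in $R$, and a matching in $M$.
By (ii), matched vertices have the same parent in $R$.
So each component of the red graph on $R\cup M$ is a star with a matching added between its leaves.
Every connected triangle-free subgraph of such a component is a short spider.
The same statements hold in blue, with $R$ and $B$ exchanged.

Now let $H$ be unavoidable, and choose $G$ with $G\rightarrow H$.
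The coloring above has a monochromatic copy of $H$, say a red one.
Its vertices of degree more than $170$ lie in $R\cup M$.
Since $H$ is bipartite, each component of the subgraph they induce is a short spider.
\end{proof}

\begin{proof}[Proof of part {\rm(b)}]
Let $G$ be any planar graph.
Kaiser and \v{S}krekovski~\cite{KS} proved that the vertices of $G$ can be colored red and blue so that no cycle of length $3$ or $4$ is monochromatic.
The edges whose ends have different colors form a bipartite planar graph, so they can be oriented with all out-degrees at most~$2$, see~\cite{H}.
Give each of these edges the color of its head, and give every other edge the common color of its ends.
Then each blue vertex has at most two red edges, and each red $4$-cycle contains a blue vertex.
The same holds with the colors exchanged.
So this coloring has no monochromatic copy of a graph with a $4$-cycle consisting of branch vertices.
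\end{proof}

\section{Proof of Theorem~\ref{small}}\label{sec:small}

Consider a tree on at most $9$ vertices.
If it has at most one branch vertex, it is unavoidable by Theorem~\ref{good}(b).
Otherwise it has at least four leaves, and so at most five inner vertices.
Every tree on at most five vertices is a short spider, so Theorem~\ref{good}(a) applies.\\

For the second statement we refine the coloring used in~\cite{ASTU} for the tree on $106$ vertices.
Let $G$ be a planar graph.
By a theorem of Poh~\cite{Poh}, $V(G)$ has a partition $V_1,V_2,V_3$ into sets that induce linear forests.

\begin{claim*}
The edges between different parts can be oriented so that each vertex of $V_1\cup V_3$ has out-degree at most~$3$, and each vertex of $V_2$ has at most two out-neighbors in $V_1$ and at most two in $V_3$.
\end{claim*}

Give each vertex of $V_1\cup V_3$ three slots, available to all its edges.
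Give each vertex of $V_2$ two slots for its edges to $V_1$ and two for its edges to $V_3$.
We need to match the edges between different parts to distinct slots, and we check Hall's condition.

Let $F$ be a set of at least two such edges, and let $X$ be the set of their ends.
Let $Z$ consist of the vertices of $X\cap V_2$ whose neighbors along $F$ all lie in one part.
At least $3|X|-|Z|$ slots are available to $F$.
Let $t$ be the number of triangular faces in a plane drawing of $(X,F)$.
No vertex of $Z$ lies on a triangle of this graph, so these faces are also faces of the subgraph on $X\setminus Z$.
Hence $t\leq 2(|X|-|Z|)$.
All other faces have length at least~$4$, so Euler's formula gives
\[
|F|\leq 2|X|-4+t/2\leq 3|X|-|Z|.
\]
This proves the Claim.\\

Color an edge directed from $V_i$ to $V_j$ red if $i<j$ and blue if $i>j$.
Color the edges inside $V_1$ red, those inside $V_3$ blue, and those inside $V_2$ alternately along each path.
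In the red graph,
\begin{itemize}
\item every vertex of $V_1$ has degree at most~$5$,
\item every vertex of $V_1\cup V_2$ has at most three neighbors outside $V_1$,
\item $V_3$ is an independent set.
\end{itemize}
The blue graph has the same properties with $V_1$ and $V_3$ exchanged.

Let $T$ be the following tree.
Start with an edge $uv$ and give each of $u$ and $v$ three further neighbors.
Attach five leaves to each of these six neighbors, and two leaves to $u$.
Then $T$ has $2+6+30+2=40$ vertices, and any two of its branch vertices are at distance at most~$3$.

Suppose that there is a monochromatic copy of $T$, say a red one.
Its seven vertices of degree~$6$, which include $u$, lie outside $V_1$.
So $v$ has four neighbors outside $V_1$, and $v\in V_3$.
Then $u$ also has four neighbors outside $V_1$, and $u\in V_3$.
This is impossible, as $uv$ is red.
Hence $T$ is avoidable.\qed

\section{Conclusions}\label{conclusions}

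The unavoidable graphs are now known when all inner degrees are large, and iterated triangulations do not force all unavoidable graphs.
We have not obtained a full characterization, even for trees, and we could not decide the question of~\cite{ASTU} on even cycles.
The following problems remain.\\

{\bf 1.} Is $C_6$, or any longer even cycle, planar unavoidable?\\

{\bf 2.} What is the least number that can replace $170$ in Corollary~\ref{characterization}?
We did not optimize this constant. Long paths show that it is at least~$2$.\\

{\bf 3.} Does $H_k$ stay unavoidable if $v_2$ also receives $k$ pendant edges?\\

{\bf 4.} Where between $10$ and $40$ is the order of a smallest avoidable tree?

\end{document}
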